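\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Existence of scaling functions for a class of unidirectional equations in explosive percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The scaling theory of explosive percolation due to da Costa, Dorogovtsev, Goltsev and Mendes rests on a nonlinear eigenvalue problem that has been solved only numerically. We prove that this problem has a solution for every number $m \ge 2$ of choices. The solution is self-similar through the phase transition, and its giant component grows like $t^\beta$ with $0<\beta<1$. We confirm the predicted subcritical tail and show that $\log \beta \sim -m/\log 2$ as $m \to \infty$. We also obtain non-classical power law bounds for the random graph process itself.
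\end{abstract}

\section{Introduction}

Fix an integer $m \ge 2$, and put $n = 2m-1$. Starting from $N$ isolated vertices, we build a random graph one edge at a time. To choose each endpoint of the new edge, we sample $m$ vertices independently and uniformly and keep one whose component is smallest. This is the \emph{explosive percolation} rule of da Costa, Dorogovtsev, Goltsev and Mendes \cite{dC10,dC14}. The excluded case $m=1$ is the Erd\H{o}s--R\'enyi process.

After $\lfloor tN \rfloor$ steps, the fraction of vertices in components of size greater than $k$ converges in probability, as $N \to \infty$, to the solution $T_k(t)$ of
\begin{equation}\label{eq:lde}
T_k' = 2\sum_{j=1}^k j\,(T_{j-1}^m - T_j^m)\,T_{k-j}^m, \qquad T_0 \equiv 1, \qquad T_k(0) = 0 \ \ (k \ge 1).
\end{equation}
The fraction of vertices in the largest component converges in probability to the continuous function $\rho(t) = \lim_k T_k(t)$. For these facts see \cite[Theorem 1]{RW16} and the discussion following it; \eqref{eq:lde} is the sum of the first $k$ rate equations of \cite{dC14}. We write $t_c = \sup\{t : \rho(t) = 0\}$.

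The lattice equation \eqref{eq:lde} is \emph{unidirectional}: $T_k'$ involves only the sites $j \le k$. If we set $T(x,t) = T_{\lfloor x \rfloor}(t)$, it becomes a special case of
\begin{equation}\label{eq:model}
\del_t T = J, \qquad J(x) := 2\int_{(0,x]} u\,R(x-u)\,q(du), \qquad R := T^m, \quad q := -dR .
\end{equation}
We shall attach the symbols $R$, $q$, $J$ and $\mu := mT^{m-1}$ in this way to any profile under discussion. Equation \eqref{eq:model} is invariant under time translation and under the rescalings
\begin{equation}\label{eq:scale}
T(x,t) \mapsto b^{-1}T\bigl(sx,t/(sb^n)\bigr), \qquad s,b>0.
\end{equation}

A \emph{scaling solution with exponent} $a \in (0,1/n)$ is a solution of \eqref{eq:model} on $(0,\infty)\times\R$ of the form
\begin{equation}\label{eq:ansatz}
T(x,t) = x^{-a}g(tx^\sigma), \qquad \sigma := 1-na,
\end{equation}
where the \emph{scaling function} $g$ is positive and $C^1$, and $g(0)=1$. Here the transition has been moved to $t=0$. We call the solution \emph{admissible} if $T(\infty,t)=0$ for $t<0$ and if, for every $t \ne 0$, the component size density $-\del_xT$ is positive and has finite moments of all orders $k \ge 1$. The Fisher exponent of \cite{dC14} is $\tau = 2+a$. The problem is to show that some value of $a$ yields an admissible solution. No conservation law selects this value.

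With $\alpha := ma$, $y_1 = \theta^\sigma y$ and $y_2 = (1-\theta)^\sigma y$, the ansatz \eqref{eq:ansatz} turns \eqref{eq:model} into the \emph{profile equation}
\begin{equation}\label{eq:pe}
g'(y) = 2m\int_0^1 g(y_1)^{m-1}\bigl[ag(y_1)-\sigma y_1g'(y_1)\bigr]g(y_2)^m\,\frac{d\theta}{[\theta(1-\theta)]^{\alpha}} .
\end{equation}
For each sign of $t$, the function $(x|t|)^{1/n}T$ is a traveling wave of speed $1/\sigma$ in the variables $\log x$ and $-\log|t|$. Unidirectionality makes its equation a delay equation.

Our approach is taken from the work of Hoffman and Kennedy \cite{HK} on unidirectional lattices. For each speed we follow the two branches of a one-dimensional unstable manifold, here $y>0$ and $y<0$. We control them by looking at the first point where a bound on a logarithmic derivative fails, and then pass to the boundary of an open set of speeds. The main new ingredient is Lemma \ref{lem:key}. It yields the monotonicity of an \emph{averaged} logarithmic derivative, and this allows us to argue as in a phase plane even though the delay is infinite.

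Our main result is the following.

\begin{theorem}[Existence of scaling functions]\label{thm:main}
Let $m \ge 2$.
\begin{enumerate}
\item Equation \eqref{eq:model} has an admissible scaling solution.
\item Every admissible scaling solution has $a<1/(2m)$, so that $\beta := a/\sigma$ lies in $(0,1)$. There are constants $C_\pm>0$ such that
\[
T(\infty,t) = C_+t^\beta \ \ (t>0), \qquad \int_0^\infty T(x,t)\,dx = C_-|t|^{-1-2(m-1)\beta} \ \ (t<0).
\]
\item For the solution constructed in part 1 and any $t<0$, the ratio of $-\log T(x,t)$ to $x^{1+\log_2 m}$ stays between two positive constants as $x\to\infty$.
\item The exponents $\beta=\beta_m$ of these solutions satisfy $m^{-1}\log\beta_m \to -1/\log 2$ as $m\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The values computed in \cite{dC14} are $\beta_2 \approx 0.0555$ and $\beta_3 \approx 0.0104$. For comparison, $e^{-m/\log 2}$ is about $0.0558$ when $m=2$ and $0.0132$ when $m=3$.
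\end{remark}

A quantitative form of the argument for part 2 also applies to the random graph. For $t<t_c$ let $\chi(t)=\sum_{k\ge0}T_k(t)$ be the susceptibility. When $m=1$, $\rho(t_c+\eps)$ has order $\eps$ and $\chi(t_c-\eps)$ has order $1/\eps$.

\begin{theorem}\label{thm:main2}
Let $m\ge2$. There are constants $c,C,\beta'>0$ and $\gamma'>1$ such that the solution of \eqref{eq:lde} satisfies, for all small $\eps>0$,
\[
c\,\eps^{67/(67+m)} \le \rho(t_c+\eps) \le C\eps^{\beta'}, \qquad c\,\eps^{-\gamma'} \le \chi(t_c-\eps)\le \eps^{-C}.
\]
\end{theorem}

We do not prove that the admissible exponent is unique, or that the solution of \eqref{eq:lde} approaches a scaling solution near $t_c$. Both are predicted in \cite{dC14}, and we leave both open. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Related work}

{\flushleft {\bf Explosive percolation}}

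On the basis of simulations, Achlioptas, D'Souza and Spencer \cite{ADS} proposed that rules favoring small components can make the giant component appear discontinuously. In \cite{dC10} it was argued that the transition is instead continuous, with a very small exponent. Riordan and Warnke \cite{RW12} proved continuity for a large class of rules. They later showed that all bounded-size rules have the Erd\H{o}s--R\'enyi exponents, and noted that rules without a size bound had largely resisted rigorous analysis \cite{RW17}.

The closest work to ours is \cite{dC14}. There the eigenvalue problem is formulated and solved numerically for $m\le20$, and the exponent relations and the tail in Theorem \ref{thm:main} are derived formally. The idea of shooting from the origin in the exponent is theirs, as is the numerical observation that $\beta_m$ decreases roughly exponentially. We know of no earlier proof of existence for any $m\ge2$.

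{\flushleft {\bf Self-similar gelation}}

Smoluchowski's coagulation equation with a gelling kernel leads to a similar eigenvalue problem. Solutions were constructed by Breschi and Fontelos \cite{BF} for kernels close to the solvable kernel $xy$, and by Bonacini, Niethammer and Vel\'azquez \cite{BNV} for diagonal kernels of large homogeneity, again by shooting. Those results are perturbative. Equation \eqref{eq:model} has degree $2m$ rather than two, and our existence proof uses no small parameter.

{\flushleft {\bf Unidirectional lattice equations}}

The waves in \cite{HK} involve finitely many delays, and exist for a whole ray of speeds. Ours has an unbounded delay with a singular kernel, and its speed must be tuned. It is shown in \cite{HK} that a wave can split into two orbits as the speed reaches the boundary of an open set. Lemma \ref{lem:nosplit} rules out the corresponding behavior here.

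\section{The unstable manifold and its increasing branch}

In this section we construct the two branches, and show that the branch $y>0$ places no restriction on $a$.

\begin{proposition}\label{prop:um}
For $a\in[0,1/n)$, equation \eqref{eq:pe} has a unique $C^1$ solution with $g(0)=1$. It continues in each direction as long as $g$ is positive and bounded, and is $C^1$ up to a first zero. On compact intervals containing $0$ where it is positive, it depends continuously on $a$ in the $C^1$ norm.
\end{proposition}

\begin{proof}
Fix $K>1$ and $Y>0$, and replace each undifferentiated $g$ in \eqref{eq:pe} by $\max(0,\min(g,K))$. The equation then reads $h=\Phi(h)$ for $h=g'\in C[-Y,Y]$. Put $\|h\|_L=\sup e^{-L|y|}|h(y)|$ and
\[
\kappa(L)=\sup_{|y|\le Y}\int_0^1 |y|e^{-L|y|(1-\theta^\sigma)}[\theta(1-\theta)]^{-\alpha}\,d\theta .
\]
By dominated convergence, $\kappa(L)\to0$ as $L\to\infty$. We have $\|\Phi(h)\|_L\le C+C\kappa(L)\|h\|_L$, so for some $L_0$ the map $\Phi$ preserves every large ball of $\|\cdot\|_{L_0}$. On such a ball,
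\[
\|\Phi(h)-\Phi(\tilde h)\|_L\le C(\kappa(L)+L^{-1})\|h-\tilde h\|_L
\]
with $C$ independent of $L$. For large $L$ this is a contraction, locally uniformly in $a$. Since $\Phi(h)$ is continuous in $a$, and $K$ and $Y$ are arbitrary, the proposition follows.
\end{proof}

We describe the branches by $f_\pm(z)=z^{-a}g(\pm z^\sigma/\sigma)$. For $\pm t>0$ we then have
\begin{equation}\label{eq:branch}
T(x,t)=s^{-a}f_\pm(x/s), \quad s=(\sigma|t|)^{-1/\sigma}; \qquad zf_\pm'+af_\pm=\pm J .
\end{equation}
For these profiles we identify $q$ with its density $-R'$. Let $G=R*R$, the convolution being taken on the half-line. Differentiating the identity $zG=2(zR)*R$ gives
\begin{equation}\label{eq:JG}
J=G-zG', \qquad \int_0^zJ=2\int_0^zG-zG(z).
\end{equation}

\begin{lemma}\label{lem:decrease}
Let $a>0$. Then $f_\pm'<0$ and $J>0$ as long as $f_\pm>0$.
\end{lemma}

\begin{proof}
Write $f=f_\pm$. Near $0$ we have $zf'\sim-af<0$. Suppose that $z_1$ is a first zero of $f'$. Then $J>0$ on $(0,z_1]$, which for $f_-$ contradicts \eqref{eq:branch}. For $f_+$ we get $J(z_1)=af(z_1)$. Since $R$ is decreasing, $J(z_1)-J(z)\le2\int_z^{z_1}uq(u)R(z_1-u)\,du$ for $z<z_1$. Hence, for $z$ close to $z_1$,
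\[
z|f'(z)|=a(f(z)-f(z_1))+J(z_1)-J(z)\le C(z_1-z)^{1-\alpha}\max_{[z,z_1]}|f'| .
\]
This forces $f'$ to vanish on a left neighborhood of $z_1$, a contradiction.
\end{proof}

In particular $g$ is increasing. Since $f_+$ decreases, $g$ cannot blow up, and so $f_+$ is defined for all $z>0$.

\begin{proposition}\label{prop:super}
Let $a\in(0,1/n)$. Then $f_+(\infty)>0$, and $-f_+'$ has finite moments of all orders $k\ge1$.
\end{proposition}

\begin{proof}
Write $f=f_+$. By Lemma \ref{lem:decrease}, $0<J<af$. The function $G(z)/z=\int_0^1R(\theta z)R((1-\theta)z)\,d\theta$ has derivative $-J/z^2$ and tends to $R(\infty)^2$. If $f(\infty)=0$, then
\[
f(z)^{2m}\le G(z)/z=\int_z^\infty J(u)u^{-2}\,du\le af(z)/z .
\]
Thus $f\le(a/z)^{1/n}$, which is incompatible with $f\ge z^{-a}$. So $r:=R(\infty)>0$, and consequently $-f'\le Cq$.

Let $M_k=\int_0^\infty u^kq(u)\,du$. We have $J(z)=2r\int_0^zuq+2(uq)*(R-r)$. Since $J<af$, it follows that $2rM_1\le af(\infty)$. Substituting in $-zf'=af-J$, we obtain
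\[
2r\int_z^\infty uq(u)\,du\le Czq(z)+2\bigl((uq)*(R-r)\bigr)(z).
\]
Multiplying by $z^{k-1}$ and integrating bounds $M_{k+1}$ by a polynomial in $M_1,\dots,M_k$. By induction every $M_k$ is finite.
\end{proof}

\section{Monotonicity along the decreasing branch}

From here through Section \ref{sec:large} we write $f=f_-$, and we let $z_0\le\infty$ be its first zero. In this section we show that the behavior of $f$ is governed by the sign of a single function $E$. On $(0,z_0)$ define
\[
v=-\frac{zf'}{f},\qquad A=\int_0^zR,\qquad \omega=\frac1A\int_0^z mvR=1-\frac{zR}{A},\qquad X=\frac Gf .
\]
Thus $\omega$ is the running average of the logarithmic derivative $-zR'/R$. With $\ell:=m/n\in(1/2,2/3]$, put
\begin{equation}\label{eq:ED}
E=1+a-2\omega(1-X),\qquad D=\alpha+(2mX-1)\omega=mE+n(\omega-\ell).
\end{equation}
Writing them in terms of $g$, we see that $\omega$, $X$ and $E$ are jointly continuous in $(a,z)$ down to $z=0$. Their values there are $\alpha$, $0$ and $\sigma$. From \eqref{eq:branch} and \eqref{eq:JG} we compute
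\begin{gather}
v=a+\frac Jf,\qquad z\omega'=(1-\omega)(mv-\omega),\qquad \frac{zX'}{X}=1+a-(1-X)\frac JG, \label{eq:odes}\\
z^a(f-G)=1-(1+a)\int_0^zu^{a-1}G(u)\,du. \label{eq:fG}
\end{gather}
We assume that $a>0$ for the rest of the section.

\begin{lemma}\label{lem:key}
Suppose that $z<z_0$ and that $\omega$ is strictly increasing on $(0,z]$. Then the following hold at $z$.
\begin{enumerate}
\item $J>2\omega G$, and hence $z\omega'>(1-\omega)D$.
\item If $\omega\le\ell$, then $D>(\omega-\alpha)(\ell-\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=\omega(z)$, $k=w/m>a$, and $\Pi(y)=A(y)(w-\omega(y))$. Then $\Pi$ is positive on $(0,z)$ and vanishes at both ends. Moreover
\[
\Pi'=(w-mv)R=\mu f(k-v),\qquad R*\Pi'=wG-J/2 .
\]
We use the positivity of $\Pi$ three times.

First, since $\Pi(y)=O(z-y)$ near $z$, an integration by parts gives
\[
(R*\Pi')(z)=-\int_0^zq(z-y)\Pi(y)\,dy<0.
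\]
Together with \eqref{eq:odes}, this proves part 1.

Second, $\int_0^z(wG-J/2)=(R*\Pi)(z)>0$. Eliminating $\int_0^zG$ by means of \eqref{eq:JG}, we find that
\[
wzG(z)>(1-w)\int_0^zJ .
\]

Third, since $1/\mu$ is increasing,
\[
\int_0^z(v-k)f=-\int_0^z\Pi'/\mu=\int_0^z\Pi\,(1/\mu)'\ge0 .
\]
As $\int_0^zvf=\int_0^zf-zf(z)$, this gives $zf(z)\le(1-k)\int_0^zf$. It also gives
\[
\int_0^zJ=\int_0^z(v-a)f\ge(k-a)\int_0^zf\ge\frac{k-a}{1-k}\,zf(z).
\]

The second and third estimates together yield $wX>(1-w)(w-\alpha)/(m-w)$. Therefore
\[
D=2mwX-(w-\alpha)>(w-\alpha)\,\frac{n(\ell-w)}{m-w},
\]
and part 2 follows because $n>m-w$.
\end{proof}

\begin{proposition}\label{prop:exit}
We have $\omega'>0$ up to and including the first zero of $E$, and on all of $(0,z_0)$ if $E$ has no zero. At its first zero, $E$ has negative derivative.
\end{proposition}

\begin{proof}
By \eqref{eq:pe}, $g'(0)>0$. As $z\to0$,
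\[
mv-\alpha\sim mg'(0)z^\sigma,\qquad \omega-\alpha\sim\frac{1-\alpha}{1-\alpha+\sigma}\,mg'(0)z^\sigma ,
\]
so $\omega'>0$ near $0$. Suppose that $\omega'$ has a first zero at a point where $E\ge0$. Lemma \ref{lem:key} applies there. If $\omega\le\ell$, then $D>0$ by part 2 of the lemma. If $\omega>\ell$, then $D>0$ by \eqref{eq:ED}. In both cases part 1 gives $\omega'>0$, a contradiction.

At the first zero of $E$ we have $2\omega(1-X)=1+a$, and in particular $X<1$. By \eqref{eq:odes} and part 1 of the lemma, $X'<0$. Hence $E'=2\omega X'-2(1-X)\omega'<0$.
\end{proof}

\begin{proposition}\label{prop:decay}
Suppose that $z_0=\infty$, that $E>0$ everywhere, and that $\omega>\ell$ somewhere. Then $\omega(\infty)=1$ and $X<1$ everywhere. Moreover, with $p=1+\log_2m$, we have $cz^p\le-\log f(z)\le Cz^p$ for all large $z$.
\end{proposition}

\begin{proof}
Since $z\omega'\ge n(1-\omega)(\omega-\ell)$, we have $\omega\to1$. From $E>0$ we get $X\ge1/4$ for large $z$, and also $v>a+2\omega X>2\omega-1$. Thus $f=o(z^{-3/4})$ and $A(\infty)<\infty$.

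Choose $Z\ge1$ so that $X\ge1/4$ and $2f<z^{-3/4}$ on $[Z,\infty)$. Let $h=fe^{cz^p}$, where $e^{c(2Z)^p}=2$. Since $2^p=2m$, convexity gives $m(u^p+(z-u)^p)\ge z^p$. Therefore $h\le4\,h^m*h^m$ on $[Z,\infty)$. We have $h<z^{-3/4}$ on $[Z,2Z]$. At a first point $z>2Z$ of equality we would have
\[
z^{-3/4}\le8(z/2)^{-3m/4}\int_0^{z/2}h^m\le8(z/2)^{-3m/4}\bigl(2^mA(\infty)+2\bigr),
\]
which is false if $Z$ was chosen large enough. Thus $f\le e^{-cz^p}$ for large $z$.

Since $G(z)\le2A(\infty)R(z/2)$, the left side of \eqref{eq:fG} tends to zero. It is strictly decreasing, so $f>G$, that is, $X<1$. In particular $f(z+2)>G(z+2)\ge f(z/2+2)^{2m}$. So $\Lambda(z)=-\log f(z+2)$ satisfies $\Lambda(z)\le2^p\Lambda(z/2)$, and hence is $O(z^p)$.
\end{proof}

\section{The overshooting set $\U$}

Let $\U$ be the set of $a\in(0,1/n)$ for which there is some $z_*<z_0$ with $E>0$ on $[0,z_*]$ and $X(z_*)>1$. In this section we show that $\U$ has a boundary point in $(0,1/n)$.

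\begin{proposition}\label{prop:open}
The set $\U$ is open and contains all sufficiently small $a>0$. If $a\in\U$, then $E>0$ on $(0,z_0)$ and $z_0<\infty$.
\end{proposition}

\begin{proof}
Openness follows from Proposition \ref{prop:um}. When $a=0$ we have $g\equiv1$, $\omega\equiv0$, $X=z$ and $E\equiv1$. By continuity, $z_*=2$ serves for all small $a>0$.

Let $a\in\U$. By \eqref{eq:fG}, the inequality $X>1$ persists beyond $z_*$. There we have $E>1$ and $D>n\omega$. If $z_0$ were infinite, $\omega$ would tend to $1$, and Proposition \ref{prop:decay} would give $X<1$. So $z_0<\infty$.
\end{proof}

The next lemma will also be used in Section \ref{sec:process}.

\begin{lemma}\label{lem:Z}
Let $R\ge0$ be nonincreasing and right-continuous, with $A_j:=\int_0^\infty x^jR\,dx\in(0,\infty)$ for $j=0,1,2$. Let $Z_1$, $Z_2$ and $U$ be independent, where each $Z_i$ has law $uq(du)/A_0$ and $U$ is uniform on $(0,1)$. Then $Z=Z_1+UZ_2$ has density $J/(2A_0^2)$, and
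\[
\Ex Z_i=\frac{2A_1}{A_0},\qquad \Ex Z=\frac{3A_1}{A_0},\qquad \Ex Z^2=\frac{4A_2}{A_0}+\frac{4A_1^2}{A_0^2}.
\]
\end{lemma}

\begin{proof}
We have $\int u^{j+1}q(du)=(j+1)A_j$, and $UZ_2$ has density $R/A_0$. The claims follow from the definition of $J$ and independence.
\end{proof}

\begin{proposition}\label{prop:bound}
If $z_0<\infty$, or if $f$ decays faster than every power, then $a<1/(2m)$.
\end{proposition}

\begin{proof}
Extend $f$ by zero beyond $z_0$. Multiplying \eqref{eq:branch} by $\mu$ gives $-zR'-\alpha R=\mu J$. This holds beyond $z_0$ as well, since $\mu$ vanishes there. Integrating against $1$ and $z$, we obtain
\[
(1-\alpha)A_0=2A_0^2\,\Ex\mu(Z),\qquad (2-\alpha)A_1=2A_0^2\,\Ex[Z\mu(Z)].
\]
Since $\mu$ is nonincreasing and $\mu(Z)$ is not constant, Chebyshev's correlation inequality gives $\Ex[Z\mu(Z)]<\Ex Z\,\Ex\mu(Z)$. Thus $2-\alpha<3(1-\alpha)$, that is, $\alpha<1/2$.
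\end{proof}

Propositions \ref{prop:super} and \ref{prop:bound}, together with \eqref{eq:branch} and the identity $(1-a)/\sigma=1+2(m-1)\beta$, prove part 2 of Theorem \ref{thm:main}. We also see that $\sup\U$ is a point of $\del\U$ lying in $(0,1/(2m)]$.

\section{The scaling function at $a\in\del\U$}

We now prove parts 1 and 3 of Theorem \ref{thm:main}. The remaining danger is that, as $a$ approaches $\del\U$, the profile spends longer and longer near the power law $z^{-1/n}$, for which $\omega=\ell$. We exclude this first.

\begin{lemma}\label{lem:nosplit}
There is a $c>0$ such that, for every $a\in\U$, we have $z\omega'\ge c(\omega-\alpha)$ wherever $\omega\le3/4$.
\end{lemma}

\begin{proof}
For $a\in\U$, the function $\omega$ increases from $\alpha<1/2$ to $\omega(z_0)=1$, so we may use it as the independent variable. Let $Y=(1-\omega)X^m=zG^m/A$. By \eqref{eq:JG} and Lemma \ref{lem:key},
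\[
zY'/Y=m-mJ/G+\omega<n(\ell-\omega).
\]
Thus $Y$ decreases where $\omega\ge\ell$. Where $\omega<\ell$, the same lemma gives
\[
\frac{d\log Y}{d\omega}\le\frac{n}{(1-\omega)(\omega-\alpha)}.
\]
If $0<\eps\le(\ell-1/2)/2$, the right side is bounded on $[\ell-\eps,\ell]$ by a constant $C$ depending only on $m$. At $\omega=3/4$, the inequality $E>0$ says that $X>(1-2a)/3\ge\sigma/3$. Hence, for $\omega\in[\ell-\eps,3/4]$,
\[
2mX\ge\sigma\cdot\frac{2m}{3}\Bigl(4e^{C\eps}(1-\ell+\eps)\Bigr)^{-1/m}.
\]
At $\eps=0$ the factor multiplying $\sigma$ equals $\sqrt{4/3}$ if $m=2$, and exceeds $2^{2/3}$ if $m\ge3$. We fix $\eps>0$ so that this factor is at least $11/10$. Since $\sigma\ge1/(2m)$, on $[\ell-\eps,3/4]$ we then have
\[
D\ge na(\ell-\omega)+\frac{\sigma\omega}{10}\ge\frac1{40m}-\max(\omega-\ell,0).
\]
Also $D\ge n(\omega-\ell)$ by \eqref{eq:ED}, so $D\ge1/(80m)$ on this interval. For $\omega\le\ell-\eps$, Lemma \ref{lem:key} gives $D\ge\eps(\omega-\alpha)$. As $z\omega'\ge D/4$ in both ranges, the proof is complete.
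\end{proof}

\begin{proposition}\label{prop:exist}
If $a\in\del\U$ and $a>0$, then the hypotheses of Proposition \ref{prop:decay} hold.
\end{proposition}

\begin{proof}
Approximating $a$ by points of $\U$ shows that $E\ge0$ on $(0,z_0)$. By Proposition \ref{prop:exit}, $E$ would change sign at a first zero, so in fact $E>0$. If $z_0$ were finite, $X$ would tend to infinity at $z_0$, and $a$ would lie in the open set $\U$. Thus $z_0=\infty$. Finally, the inequality of Lemma \ref{lem:nosplit} passes to the limit wherever $\omega<3/4$. Since $\omega>\alpha$, it forces $\omega$ to reach $3/4>\ell$.
\end{proof}

For such an $a$, the function $g$ is positive and $C^1$ on all of $\R$. By Lemma \ref{lem:decrease} and Propositions \ref{prop:super} and \ref{prop:decay}, the solution \eqref{eq:ansatz} is admissible and has the stated tail. This establishes parts 1 and 3 of Theorem \ref{thm:main}.

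\section{The exponent for large $m$}\label{sec:large}

In this section we prove part 4 of Theorem \ref{thm:main}. For each $m$, let $a$ be any positive point of $\del\U$, and define $\zeta$ by $\omega(\zeta)=3/4$. Limits are taken as $m\to\infty$, and constants are independent of $m$. By Lemma \ref{lem:key},
\begin{equation}\label{eq:logit}
z\frac{d}{dz}\log\frac{\omega}{1-\omega}\ge2mX-1 .
\end{equation}

\begin{lemma}\label{lem:step}
We have $m\alpha\to0$, $\zeta\to\zeta_\infty:=1/(2\log2)$, and $R(\zeta)\to1/4$. For each $\theta<1$, $z^\alpha R\to1$ uniformly on $(0,\theta\zeta]$.
\end{lemma}

\begin{proof}
From $E>0$ we get $X(\zeta)\ge1/6$. Since $X<1$, \eqref{eq:odes} gives $zX'/X\le2$, so that $X(\theta\zeta)\ge\theta^2/6$ for $\theta\le1$. By \eqref{eq:logit}, $\omega(\theta\zeta)$ is exponentially small in $m$ for each fixed $\theta<1$. The same is then true of $\alpha<\omega(\theta\zeta)$.

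Where $\omega\le1/4$, Lemma \ref{lem:key} gives $z\omega'\ge(\omega-\alpha)/8$. Since $zA'/A=1-\omega$, for $z\le\theta\zeta$ and large $m$ we have
\[
0\le-\log\bigl((1-\alpha)z^{\alpha-1}A\bigr)=\int_0^z(\omega-\alpha)\frac{du}{u}\le8\omega(\theta\zeta).
\]
Hence $z^\alpha R=(1-\omega)z^{\alpha-1}A\to1$ uniformly on $(0,\theta\zeta]$. On $[\zeta,\infty)$ we have $z\omega'\ge n(1-\omega)/12$, and so $\log(A(\infty)/A(\zeta))\le3/n$. Since $z^\alpha R\le1$ everywhere, $r(\theta):=\zeta^\alpha R(\theta\zeta)$ converges in $L^1(0,\infty)$ to the indicator function of $(0,1)$.

Letting $z\to\infty$ in \eqref{eq:fG} gives
\[
1=(1+a)\,\zeta^\sigma\int_0^\infty\theta^{a-1}(r*r)(\theta)\,d\theta .
\]
The bound $r*r\le C\theta^{1-2\alpha}$ controls the integrand near zero. The integral therefore tends to $\int_0^2\min(\theta,2-\theta)\,d\theta/\theta=2\log2$. Thus $\zeta\to\zeta_\infty$, and $R(\zeta)=A(\zeta)/(4\zeta)\to1/4$.
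\end{proof}

\begin{proposition}
We have $m^{-1}\log(1/\alpha)\to2\zeta_\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:step}, $X(z)\to z$ uniformly on compact subintervals of $(0,\zeta_\infty)$. Integrating \eqref{eq:logit} over such intervals, on which $\alpha<\omega<3/4$, gives $\log(1/\alpha)\ge(2\zeta_\infty-o(1))m$.

For the reverse inequality, note that $f\ge R(\zeta)^{1/m}=1-o(1)$ on $(0,\zeta]$. On this interval \eqref{eq:odes} gives
\[
v(z)\le a+2m(1+o(1))\int_0^zv(u)[u(z-u)]^{-\alpha}\,du .
\]
Since $\zeta<1$ for large $m$, the function $[u(z-u)]^{-\alpha}-1$ is positive, and its integral over $(0,z)$ is $O(\alpha)=o(1/m)$. Fix $\eps>0$, and let $S$ be the supremum of $v(z)e^{-2m(1+\eps)z}$ over $(0,\zeta]$. Then $S\le a+(1+o(1))S/(1+\eps)$, so that $S\le C_\eps a$. Therefore
\[
3/4=\omega(\zeta)<mv(\zeta)\le C_\eps\,\alpha\,e^{2m(1+\eps)\zeta}.
\]
Since $\eps$ is arbitrary, the proposition follows.
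\end{proof}

As $\beta=\alpha/(m\sigma)$ and $\sigma\to1$, the proof of Theorem \ref{thm:main} is complete.

\section{Bounds for the random graph process}\label{sec:process}

Here we prove Theorem \ref{thm:main2}. Now $T(x,t)=T_{\lfloor x\rfloor}(t)$ is the solution of \eqref{eq:lde}, which is nonincreasing in $x$ and nondecreasing in $t$. The first identity in \eqref{eq:JG} holds for almost every $x$. We write $\chi=\int_0^\infty T\,dx$, define $A_j$ as in Lemma \ref{lem:Z}, and use a dot for $d/dt$. The first lemma is a deterministic counterpart of the merging lemma of Riordan and Warnke \cite{RW12}.

\begin{lemma}\label{lem:merge}
If $b=T(s,t_0)>0$, then $\rho(t_0+8/(sb^n))\ge b/2$. In particular $t_c<\infty$, and
\begin{equation}\label{eq:M}
xT(x,t)^n\le M(t):=8/(t_c-t)\qquad\mbox{for } t<t_c .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:JG}, $\int_s^\infty Jx^{-2}\,dx=G(s)/s-\rho^{2m}\ge T(s,t)^{2m}-\rho^{2m}$. If the first claim fails, then for $t_0\le t_1<t_2\le t_0+8/(sb^n)$ we have
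\[
T(s,t_2)\ge s\int_s^\infty T(x,t_2)x^{-2}\,dx\ge\tfrac12s(t_2-t_1)T(s,t_1)^{2m}.
\]
So $T(s,\cdot)$ passes from $2^jb$ to $2^{j+1}b$ within time $2^{2-j}/(sb^n)$, for each $j\ge0$. These times sum to $8/(sb^n)$, which contradicts $T\le1$.
\end{proof}

\begin{lemma}\label{lem:chi}
We have $t_c\ge1/2$. For $t<t_c$ the moments $A_0,A_1,A_2$ are finite, and $\chi\le C(t_c-t)^{-192}$. Both $\chi$ and $A_0$ tend to infinity as $t\uparrow t_c$.
\end{lemma}

\begin{proof}
By unidirectionality, $J$ is unchanged on $(0,L)$ if $T$ is cut off at $L$. Marking the truncated integrals with a superscript, we get $\dot\chi^L\le2(A_0^L)^2\le2(\chi^L)^2$ from Lemma \ref{lem:Z}. So if $\chi$ is finite at some time, it remains finite for a further time $1/(2\chi)$. Hence $t_c\ge1/2$, and $\chi\to\infty$ at $t_c$.

By \eqref{eq:M}, $A_0^L\le3M^\ell s^{1-\ell}+(M/s)^{1-\ell}\chi^L$ for every $s>0$. Optimizing in $s$ gives $(A_0^L)^2\le12M\chi^L$, and Gronwall's inequality yields the bound on $\chi$. In the same way, $\frac{d}{dt}\int_0^Lx^2T\le16A_0\int_0^Lx^2T$, so $A_2$ is finite. Finally, $\dot\chi=2A_0^2$, so the increasing function $A_0$ is unbounded.
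\end{proof}

The next estimate refines Proposition \ref{prop:bound}. The ratio that it bounds is constant in time when $m=1$.

\begin{proposition}\label{prop:gap}
For $t<t_c$ we have $A_0^3/A_1\ge cA_0^{1/68}$.
\end{proposition}

\begin{proof}
Put $\Gamma=\log(A_0^3/A_1)$, $K=\int_0^\infty xR^2\,dx$, $\vartheta=A_1^2/(A_0A_2)\le1$ and $\nu=\dot A_0/A_0$. Since $\del_tR=\mu J$, Lemma \ref{lem:Z} gives $\dot A_j=2A_0^2\,\Ex[Z^j\mu(Z)]$ and $\dot K=4A_0^2\,\Ex[ZR(Z)\mu(Z)]$. Hence
\[
\dot\Gamma=\frac{2A_0^2}{A_1}\int_0^m\Ex\bigl[(\Ex Z-Z)1_{\{\mu(Z)>h\}}\bigr]\,dh .
\]
The set $\{\mu>h\}$ is an interval $(0,x_h)$, on which $R>r_h:=(h/m)^{m/(m-1)}$. Let $\pi_h=\mathbb P(Z<x_h)$. Among events of probability $\pi_h$, the event $\{Z<x_h\}$ maximizes the integral of $\Ex Z-Z$. Comparison with the event $\{U<\pi_h\}$ shows that the integrand above is at least $(A_1/A_0)\pi_h(1-\pi_h)$. Moreover $1-\pi_h\ge\mathbb P(Z_1\ge x_h)\ge x_hr_h/A_0$. Thus
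\[
\dot\Gamma\ge2\int_0^mr_h\,\Ex\bigl[Z1_{\{\mu(Z)>h\}}\bigr]\,dh=\frac{2(m-1)}{n}\,\Ex[ZR(Z)\mu(Z)]\ge\frac{\dot K}{6A_0^2}.
\]

By Cauchy--Schwarz, $A_1-A_2/L\le\int_0^Lx(1-x/L)R\,dx\le L\sqrt{K/12}$. Taking $L=2A_2/A_1$ shows that $k:=K/A_0^2\ge3\vartheta^2/4$. Also $\dot A_2\le\dot A_0\,\Ex Z^2=4(1+\vartheta)\nu A_2$, by Chebyshev's correlation inequality. We conclude that
\[
\dot\Gamma\ge\tfrac16\dot k+\tfrac14\vartheta^2\nu,\qquad \dot\vartheta/\vartheta+2\dot\Gamma\ge(1-4\vartheta)\nu .
\]
Adding $64$ times the first inequality to twice the second gives
\[
\frac{d}{dt}\Bigl(68\Gamma+2\log\vartheta-\tfrac{32}{3}k\Bigr)\ge\bigl(1+(4\vartheta-1)^2\bigr)\nu\ge\nu .
\]
Since $\vartheta\le1$ and $k\ge0$, integration yields $68\Gamma\ge\log A_0-C$.
\end{proof}

We can now prove the lower bound on $\rho$. For $t<t_c$, put $s_0=2A_1/A_0$ and $r_0=A_0/(8s_0)$. By Markov's inequality, $\int_0^{s_0}R\ge A_0/2$, whereas $\int_0^{s_0}r_0(s_0/s)^\ell\,ds\le3A_0/8$. So $R(s)\ge r_0(s_0/s)^\ell$ for some $s\le s_0$. At this point $T\ge r_0^{1/m}$ and $sT^n\ge s_0r_0^{n/m}$. Define
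\[
W=A_0r_0=\frac{A_0^3}{16A_1},\qquad \eps=\frac{8}{s_0r_0^{n/m}}=64\,(A_0W^{m-1})^{-1/m}.
\]
Lemma \ref{lem:merge} gives $\rho(t_c+\eps)\ge r_0^{1/m}/2=\eps W/128$. By Proposition \ref{prop:gap}, $A_0\le CW^{68}$, and so $W\ge c\eps^{-m/(67+m)}$. Hence $\rho(t_c+\eps)\ge c\eps^{67/(67+m)}$. Since $\eps$ is continuous in $t$ and tends to zero at $t_c$, it takes all small positive values.

For the two remaining bounds, call $(s,b)$ a \emph{ceiling at time $t$} if $T(s,t)\le b$ and $\int_0^sR(x,t)\,dx\le2sb^m$. We propagate ceilings using a differential inequality for a Laplace transform, in the spirit of Aizenman and Barsky \cite{AB}.

\begin{lemma}\label{lem:ceiling}
There are $\eta\in(0,1/(4m))$ and $L\ge2$ with the following property. Suppose that $(s,b)$ is a ceiling at time $t_1$, and that $2\Delta\le t_1\le t_c+\Delta$, where $\Delta=\eta/(sb^n)$. Then $(Ls,(1-\eta)b)$ is a ceiling at time $t_1$.
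\end{lemma}

\begin{proof}
Let $\kappa=\exp(-(8m+1)2^{n+3})$ and $\eta=\kappa/(32m+40)$, and choose $L\ge2$ with $e^{-\eta L}\le\eta$. The rescaling \eqref{eq:scale} preserves \eqref{eq:M}, so we may take $s=b=1$. For $t\le t_1$ we then have $T\le1$ on $[1,\infty)$ and $\int_0^1R\le2$. By Jensen's inequality, $\int_0^1T\le2$ as well.

Let $\Theta(\lambda,t)=\lambda\int_0^\infty e^{-\lambda x}T\,dx$, so that $\del_\lambda\Theta=\int xe^{-\lambda x}(-dT)$. We have $\int_{(0,1]}uq(du)\le2$, and $q\le-m\,dT$ on $(1,\infty)$. For $\lambda\le1/2$ and $t\le t_1$ it follows that
\[
\del_t\Theta=2\lambda\int_0^\infty e^{-\lambda x}R\,dx\int ue^{-\lambda u}q(du)\le8+4m\,\del_\lambda\Theta .
\]
Put $t_0=t_1-2\eta$ and $\lambda_0=(8m+1)\eta$. Integrating along the line $\lambda=\eta+4m(t_1-t)$ gives $\Theta(\eta,t_1)\le\Theta(\lambda_0,t_0)+16\eta$.

Since $t_c-t_0\ge\eta$, \eqref{eq:M} shows that $T(x,t_0)\le1/2$ for $x\ge2^{n+3}/\eta$. Hence $\Theta(\lambda_0,t_0)\le2\lambda_0+1-\kappa/2$, and therefore
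\[
(1-e^{-\eta L})\,T(L,t_1)\le\Theta(\eta,t_1)\le1-2\eta .
\]
Thus $T(L,t_1)\le1-\eta$. Finally, $\int_0^LR\le L+1\le2L(1-\eta)^m$.
\end{proof}

The pair $(1,1)$ is a ceiling at all times. Put $\Delta_j=\eta\,[L(1-\eta)^n]^{-j}$, and note that $L(1-\eta)^n>1$. By induction, $(L^j,(1-\eta)^j)$ is a ceiling at time $t_c+\Delta_j$. In particular $\rho(t_c+\Delta_j)\le(1-\eta)^j$, which gives the upper bound on $\rho$.

It also follows that $T(x,t_c)\le Cx^{-a'}$ for some $a'\in(0,1/n)$. For $t<t_c$, splitting the integral $A_0$ at $x=\chi^{1/(1-a')}$ gives $A_0\le C\chi^{(1-ma')/(1-a')}$. Hence
\[
\dot\chi=2A_0^2\le C\chi^{1+1/\gamma'},\qquad \gamma'=\frac{1-a'}{1-na'}>1 .
\]
Since $\chi\to\infty$ at $t_c$, integration yields $\chi(t)\ge c(t_c-t)^{-\gamma'}$. Together with Lemma \ref{lem:chi}, this proves Theorem \ref{thm:main2}.

\end{document}
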